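\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}[1]{W_{\ge}^{#1}}
\newcommand{\Wal}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Lam}{\Lambda_{M,\alpha'}^{N,\alpha}}

\begin{document}
\title[Classification of intertwinings between Laguerre processes]{A classification of the contractive intertwinings between $\beta$-Laguerre processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\beta>0$, we determine when the $\beta$-Laguerre process of dimension $N$ and parameter $\alpha$ is intertwined with that of dimension $M$ and parameter $\alpha'$ by a kernel that does not increase singular values, or more generally their Ky Fan sums.
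Such a kernel exists if and only if $M\le N$ and $(N+\alpha)-(M+\alpha')$ lies in the Wallach set $\{0,1,\ldots,M-1\}\cup(M-1,\infty)$.
It is then unique and Feller, and is given by an explicit recursion.
As an application, we find the exact range of positive Sonine formulas for the Bessel functions of type $B$ when the multiplicity of the short roots varies.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s:1}
\subsection{Intertwining relations between Laguerre processes}

We study the Markov kernels that carry one Laguerre process to another.
Throughout, $\theta=\beta/2>0$ is fixed and omitted from the notation.
Let
\[
\W{N}=\{x\in\R^N\,;\,0\le x_1\le\cdots\le x_N\},\qquad |x|=x_1+\cdots+x_N,
\]
and let $\Pol_N$ be the space of real symmetric polynomials in $N$ variables.
For $\alpha>-1$, the operator
\[
A_\alpha^N=\sum_{i=1}^N\Big\{x_i\partial_i^2+\Big(-x_i+\theta(\alpha+1)+\sum_{j\ne i}\frac{2\theta x_i}{x_i-x_j}\Big)\partial_i\Big\}
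\]
acts on $\Pol_N$ without raising degrees.
There is exactly one Markov semigroup $\{T_{\alpha,t}^N\}_{t\ge0}$ on $\W{N}$ that acts on $\Pol_N$ as $e^{tA_\alpha^N}$ (Lemma~\ref{l:semigroup}).
We call the associated process the Laguerre process of type $(N,\alpha)$.
For $\theta\ge1/2$, It\^o's formula identifies it with the solution of
\[
dX_t^i=\sqrt{2X_t^i}\,dB_t^i+\Big(-X_t^i+\theta(\alpha+1)+\sum_{j\ne i}\frac{2\theta X_t^i}{X_t^i-X_t^j}\Big)dt,\qquad 1\le i\le N,
\]
and for $\theta=1$ it is the process considered in \cite{BuK}.
Its invariant measure is the Laguerre ensemble
\[
m_\alpha^N(dx)=\frac1{Z_{N,\alpha}}\prod_{i<j}(x_j-x_i)^{2\theta}\prod_{i=1}^Nx_i^{\theta(\alpha+1)-1}e^{-x_i}\,dx .
\]

We say that a Markov kernel $\Lambda:\W{N}\dashrightarrow\W{M}$ \emph{links $(N,\alpha)$ to $(M,\alpha')$} if
\[
T_{\alpha,t}^N\Lambda=\Lambda T_{\alpha',t}^M\qquad\text{for all }t\ge0 .
\]
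The Dixon--Anderson kernel links $(N+1,\alpha)$ to $(N,\alpha+1)$; see \cite{AOW} for $\theta=1$ and \cite{Ass} for $\theta\ge1/2$.
For $\theta=1$, Bufetov and Kawamoto \cite{BuK} linked $(N,\alpha+1)$ to $(N,\alpha)$, and by composition obtained their main theorem, a link from $(N+1,\alpha)$ to $(N,\alpha)$.
Kawamoto and Shibukawa \cite{KaS} extended both links to $\theta\ge1/2$.
Compositions of these kernels reach the pairs for which $M\le N$ and
\[
\nu:=(N+\alpha)-(M+\alpha')
\]
is a non-negative integer.
Our aim is to decide what happens for all other pairs, and whether the known kernels are the only ones of their kind.

Some restriction on $\Lambda$ is needed, because the constant kernel $\Lambda(x,\cdot)=m_{\alpha'}^M$ links any two types.
The natural one comes from random matrices, where $x$ and $y$ are the squared singular values of a matrix and of its truncation.
Let $x_k^\downarrow$ be the $k$-th largest coordinate of $x\in\W{N}$, with $x_k^\downarrow=0$ for $k>N$.
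We call $\Lambda$ \emph{monotone} if, for every $x$ and $\Lambda(x,\cdot)$-almost every $y$, we have $y_k^\downarrow\le x_k^\downarrow$ for all $k$.
We call it \emph{contractive} if, for every $x$ and $\Lambda(x,\cdot)$-almost every $y$, we have the weaker inequalities
\begin{equation}\label{e:contr}
\sum_{k=1}^r\sqrt{y_k^\downarrow}\le\sum_{k=1}^r\sqrt{x_k^\downarrow}\qquad\text{for all }r\ge1 .
\end{equation}
All the kernels quoted above from \cite{AOW,Ass,BuK,KaS} are monotone.
A kernel is \emph{Feller} if it maps continuous functions vanishing at infinity to functions of the same kind.
Define the Wallach set
\[
\Wal_M=\{0,1,\ldots,M-1\}\cup(M-1,\infty).
\]

\begin{thm}\label{t:main}
Let $\theta>0$, $N,M\ge1$ and $\alpha,\alpha'>-1$.
A contractive Markov kernel linking $(N,\alpha)$ to $(M,\alpha')$ exists if and only if
\begin{equation}\label{e:cond}
M\le N\qquad\text{and}\qquad(N+\alpha)-(M+\alpha')\in\Wal_M .
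\end{equation}
In that case it is unique.
It is the kernel $\Lam$ defined in \eqref{e:kernel} below, and it is monotone and Feller.
\end{thm}

The main theorem of \cite{BuK} is the existence statement for $\theta=1$, $M=N-1$ and $\alpha'=\alpha$.
The substantial new points are the existence for non-integer $\nu$, the necessity of \eqref{e:cond}, and the uniqueness, which applies in particular to the kernels of \cite{Ass,BuK,KaS}.
Note that \eqref{e:cond} does not involve $\theta$.

In equal dimensions, contractivity can be replaced by a condition on the boundary alone.

\begin{thm}\label{t:wall}
Let $\theta>0$ and $\alpha,\alpha'>-1$.
Suppose that a Markov kernel $\Lambda$ links $(N,\alpha)$ to $(N,\alpha')$, and that $\Lambda(x,\{y_1=0\})=1$ whenever $x_1=0$.
Then $\alpha-\alpha'\in\Wal_N$ and $\Lambda=\Lambda_{N,\alpha'}^{N,\alpha}$.
\end{thm}

Neither theorem assumes any regularity of $\Lambda$ beyond measurability.

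\subsection{The kernels and their interpretation in terms of Jack polynomials}

Let $\xi_0\le\cdots\le\xi_N$ and $s_0,\ldots,s_N>0$, and let $(w_0,\ldots,w_N)$ be Dirichlet distributed with parameters $s_0,\ldots,s_N$.
The monic polynomial
\begin{equation}\label{e:roots}
u\mapsto\sum_{i=0}^Nw_i\prod_{k\ne i}(u-\xi_k)
\end{equation}
has real roots $y_1,\ldots,y_N$ with $\xi_{k-1}\le y_k\le\xi_k$.
We denote their law by $R(\xi;s)$; for distinct $\xi_i$ it has the Dixon--Anderson density \cite[Proposition 4.2.1]{For10}.
The Dixon--Anderson kernel is $\Lambda_N^{N+1}(x,\cdot)=R(x;\theta,\ldots,\theta)$.

For $\alpha'>-1$ and $\nu=\alpha-\alpha'\in\Wal_N$, we define a kernel $S_{\alpha,\alpha'}^N$ on $\W{N}$ by induction on $N$.
If $\nu=0$, it is the identity.
If $\nu>0$, a sample $y$ from $S^N_{\alpha,\alpha'}(x,\cdot)$ is produced in two steps:
\begin{equation}\label{e:rec}
\begin{aligned}
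z&\sim S_{\alpha,\alpha'+1}^{N-1}\big((x_1,\ldots,x_{N-1}),\cdot\big),\\
y&\sim R\big(0,z_1,\ldots,z_{N-1},x_N\,;\,\theta(\alpha'+1),\theta,\ldots,\theta,\theta\nu\big).
\end{aligned}
\end{equation}
The first step is void when $N=1$, and it makes sense when $N\ge2$ because $\nu-1\in\Wal_{N-1}$.
By induction, $z_k\le x_k$ and $y_k\le x_k$ for all $k$, so the points in the second step are ordered.
For $\nu=1$ we have $z=(x_1,\ldots,x_{N-1})$, and $S^N_{\alpha,\alpha'}$ is the kernel introduced in \cite{BuK,KaS}.
Recursions of a similar kind were used for $\beta$-Wishart ensembles with general covariance in \cite{DEKV,For11}.
Under \eqref{e:cond}, we set
\begin{equation}\label{e:kernel}
\Lam=\Lambda_{N-1}^N\cdots\Lambda_M^{M+1}\,S_{\alpha+N-M,\alpha'}^M ,
\end{equation}
where the Dixon--Anderson factors are absent if $M=N$.

Let $P_\lambda$ be the monic Jack polynomial with parameter $\theta$ (that is, $P_\lambda^{(1/\theta)}$ in \cite{Mac}).
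For a partition of length $l(\lambda)\le N$, put $\Phi_\lambda^N=P_\lambda/P_\lambda(\one_N)\in\Pol_N$, where $\one_N=(1,\ldots,1)$.
We write $(a)_k=a(a+1)\cdots(a+k-1)$ and $[a]_\lambda=\prod_i(a-\theta(i-1))_{\lambda_i}$.

\begin{thm}\label{t:jack}
Assume \eqref{e:cond}. Then, for $l(\lambda)\le M$,
\[
\Lam\Phi_\lambda^M=\frac{[\theta(M+\alpha')]_\lambda}{[\theta(N+\alpha)]_\lambda}\,\Phi_\lambda^N .
\]
\end{thm}

For $M=N$, this says that the $\beta$-product, in the sense of \cite{GoM}, of a fixed spectrum $x$ with a $\beta$-Jacobi ensemble is a positive measure.
For integer $\nu$ this was proved by Ahn \cite{Ahn}, and it also follows by iterating the case $\nu=1$, obtained in \cite{KaS}.
Theorem~\ref{t:jack} adds all real $\nu>N-1$.

Let $C_\lambda$ be the positive multiple of $P_\lambda$ for which $\sum_{|\lambda|=k}C_\lambda(z)=(z_1+\cdots+z_N)^k$.
For $q>\theta(N-1)$, consider the entire function
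\[
{}_0F_1(q;x,z)=\sum_{l(\lambda)\le N}\frac{\Phi_\lambda^N(x)\,C_\lambda(z)}{[q]_\lambda\,|\lambda|!}.
\]
The Bessel function of the root system $B_N$ with multiplicities $(k_1,\theta)$ equals ${}_0F_1(q;x^2/2,z^2/2)$ with $q=k_1+\theta(N-1)+1/2$; see \cite{RoV}.

\begin{cor}\label{c:sonine}
Let $q,q'>\theta(N-1)$.
If $q-q'\in\theta\Wal_N$, then for every $x\in\W{N}$ there is a compactly supported probability measure $\mu_x$ on $\W{N}$ such that
\begin{equation}\label{e:sonine}
{}_0F_1(q;x,z)=\int{}_0F_1(q';y,z)\,\mu_x(dy),\qquad z\in\C^N .
\end{equation}
If $q-q'\notin\theta\Wal_N$, then for $x=\one_N$ no probability measure on $\W{N}$ satisfies \eqref{e:sonine}.
\end{cor}

R\"osler and Voit \cite{RoV} obtained \eqref{e:sonine} at the point $x=\one_N$ for $q-q'>\theta(N-1)$.
They also showed that it fails unless $q-q'$ lies in that half-line or in $\{0,\theta,\ldots,(N-1)\theta\}-\mathbb{Z}_{\ge0}$.
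Corollary~\ref{c:sonine} gives the exact range and treats every base point.
It concerns symmetric functions only, and we make no claim about the positivity of the full Dunkl intertwiner, which is also discussed in \cite{RoV}.

\subsection{Organisation of the paper}
In Section~\ref{s:2} we prove the Feller property and Theorem~\ref{t:jack}.
Section~\ref{s:3} recalls the Laguerre semigroups and establishes the intertwining relation for $\Lam$.
Section~\ref{s:4} treats necessity and uniqueness, and completes the proofs of Theorems~\ref{t:main} and~\ref{t:wall} and of Corollary~\ref{c:sonine}.

\section{Feller kernels}\label{s:2}
\subsection{Jack polynomials}

We use the following standard facts \cite[Chapter VI]{Mac}.
The $P_\lambda$ with $l(\lambda)\le N$ form a basis of $\Pol_N$.
They are homogeneous of degree $|\lambda|$ and have non-negative coefficients.
Appending a zero variable does not change $P_\lambda$, and $P_\lambda$ vanishes in fewer than $l(\lambda)$ variables.
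In $N$ variables, $P_{\lambda+(1^N)}=x_1\cdots x_NP_\lambda$, the polynomial $P_{(1^k)}$ is the elementary symmetric polynomial $e_k$, and $P_{(k)}(\one_N)=(\theta N)_k/(\theta)_k$.

The integral formula of Okounkov and Olshanski \cite[Section 6]{OkO} states that, for $l(\lambda)\le N$,
\begin{equation}\label{e:OO}
\Lambda_N^{N+1}P_\lambda=\frac{[\theta N]_\lambda}{[\theta(N+1)]_\lambda}P_\lambda,
\qquad\text{equivalently}\qquad
\Lambda_N^{N+1}\Phi_\lambda^N=\Phi_\lambda^{N+1}.
\end{equation}

Put $\kappa=1/\theta$.
Let $u=(u_1,\ldots,u_n)$ be auxiliary variables, and let $\tP_\mu(u)$ be the monic Jack polynomial with parameter $\kappa$ in place of $\theta$.
For $c\in\R$ and $x\in\R^N$, set
\[
\Pi_c(u)=\prod_{j=1}^n(u_j-c),\qquad\chi_x(u)=\prod_{i=1}^N\Pi_{x_i}(u).
\]
We write $\lambda\subset(n^N)$ if $l(\lambda)\le N$ and $\lambda_1\le n$.
For such $\lambda$, with conjugate partition $\lambda^{\mathsf t}$, put $\hat\lambda=(N-\lambda^{\mathsf t}_n,\ldots,N-\lambda^{\mathsf t}_1)$.
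The dual Cauchy identity \cite[VI (5.4)]{Mac}, together with $\Pi_0(u)^N\tP_{\lambda^{\mathsf t}}(u^{-1})=\tP_{\hat\lambda}(u)$, gives
\begin{equation}\label{e:cauchy}
\chi_x(u)=\sum_{\lambda\subset(n^N)}(-1)^{|\lambda|}P_\lambda(x)\tP_{\hat\lambda}(u).
\end{equation}

Finally, for an integer $r$, let
\[
d_r(\mu)=\prod_{j=1}^n\big(\mu_j+r+\kappa(n-j)\big).
\]
The $l$-th column of $\lambda$ contributes $\prod_{i=1}^{\lambda_l^{\mathsf t}}\theta\,(p-i+1+\kappa(l-1))$ to $[\theta p]_\lambda$.
Telescoping in each column, we obtain, for $\lambda\subset(n^N)$ and $r\ge0$ with $N+r\ge1$,
\begin{equation}\label{e:tel}
d_r(\hat\lambda)=\prod_{l=1}^n\big(N+r-\lambda_l^{\mathsf t}+\kappa(l-1)\big)
=\kappa^n\,(\theta(N+r))_n\,\frac{[\theta(N+r-1)]_\lambda}{[\theta(N+r)]_\lambda}.
\end{equation}

\subsection{Feller property of $\Lam$}

\begin{prop}\label{p:feller}
Under \eqref{e:cond}, $\Lam$ is a monotone Feller kernel.
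\end{prop}
\begin{proof}
Each factor in \eqref{e:kernel} is monotone by interlacing, hence so is the product.
The measure $\Lam(x,\cdot)$ is the law of a random vector $Y(x)$ built from finitely many independent Dirichlet vectors whose parameters do not depend on $x$.
Ordered roots depend continuously on the coefficients, so $Y(x)$ is continuous in $x$.

The roots of \eqref{e:roots} have sum $\sum_i(1-w_i)\xi_i$.
Thus, if $\xi_0\ge0$, the largest root is at least $(1-w_N)\xi_N/N$.
Applying this to the last step of each factor in \eqref{e:kernel}, we get $Y_M(x)\ge c\,x_N$, where the random variable $c$ is almost surely positive and does not depend on $x$.
If $f$ is continuous and vanishes at infinity, dominated convergence now shows that $\E f(Y(x))$ has the same two properties.
\end{proof}

\subsection{Proof of Theorem~\ref{t:jack}}

We transfer the action of the kernels to the variables $u$.
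Let $\sigma_{jk}$ exchange $u_j$ and $u_k$, and consider the Dunkl operators of type $A$ and their product,
\[
\mathsf D_j=\frac{\partial}{\partial u_j}+\kappa\sum_{k\ne j}\frac{1-\sigma_{jk}}{u_j-u_k},\qquad
\D=\mathsf D_n\cdots\mathsf D_1 .
\]
They commute with the translations $u\mapsto u+c\one_n$.
For a symmetric function $\Psi$, we have $\mathsf D_j(\Psi f)=\Psi\,\mathsf D_jf+(\partial\Psi/\partial u_j)f$.

\begin{lem}\label{l:dirichlet}
Let $y\sim R(\xi;s)$ and $|s|=s_0+\cdots+s_N$. If all $u_j>\xi_N$, then
\[
\E\,\chi_y=\frac{\theta^n}{(|s|)_n}\Big(\prod_{i=0}^N\Pi_{\xi_i}^{1-\kappa s_i}\Big)\,\D\Big(\prod_{i=0}^N\Pi_{\xi_i}^{\kappa s_i}\Big).
\]
\end{lem}
\begin{proof}
Let $\gamma_0,\ldots,\gamma_N$ be independent gamma variables with shapes $s_0,\ldots,s_N$, and put
\[
G(v)=\sum_i\frac{\gamma_i}{v-\xi_i},\qquad g(v)=\sum_i\frac{s_i}{v-\xi_i},\qquad H_r=\E\prod_{j=1}^rG(u_j).
\]
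We may take $w_i=\gamma_i/|\gamma|$.
The sum $|\gamma|$ is independent of $w$, and $\E|\gamma|^n=(|s|)_n$.
Hence \eqref{e:roots} gives $(|s|)_n\,\E\chi_y=H_n\prod_i\Pi_{\xi_i}$.

For any polynomial $f$, we have $\E[\gamma_if(\gamma)]=s_i\E f(\gamma)+\E[\gamma_i\,\partial f/\partial\gamma_i]$.
Moreover,
\[
\sum_i\frac{\gamma_i}{(u_{r+1}-\xi_i)(u_k-\xi_i)}=\frac{G(u_k)-G(u_{r+1})}{u_{r+1}-u_k}.
\]
Using these two identities with $f=\prod_{j\le r}G(u_j)$, we find
\[
H_{r+1}=g(u_{r+1})H_r+\sum_{k=1}^r\frac{H_r-\sigma_{k,r+1}H_r}{u_{r+1}-u_k}.
\]
Let $\Psi=\prod_i\Pi_{\xi_i}^{\kappa s_i}$.
Since $H_r$ depends only on $u_1,\ldots,u_r$, the last identity says that $\mathsf D_{r+1}(\Psi H_r)=\kappa\Psi H_{r+1}$.
As $H_0=1$, we conclude that $\D\Psi=\kappa^n\Psi H_n$.
\end{proof}

Part (i) of the next lemma is the known Capelli-type identity for Jack polynomials; we include a short derivation.

\begin{lem}\label{l:capelli}
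\begin{itemize}
\item[(i)] If $l(\mu)\le n$, then $\D\tP_\mu=d_0(\mu)\,\Pi_0^{-1}\tP_\mu$. In particular, $\D$ preserves $\Pol_n$.
\item[(ii)] For every integer $\nu\ge1$, every $c\in\R$ and every $f\in\Pol_n$,
\[
\D^\nu(\Pi_cf)=\Pi_c^{1-\nu}\,\D\big(\Pi_c^\nu\,\D^{\nu-1}f\big).
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) Take $N\ge\max(\mu_1,2)$, so that $\mu=\hat\lambda$ for some $\lambda\subset(n^N)$.
For $x\in\W{N}$, Lemma~\ref{l:dirichlet} with all weights equal to $\theta$ gives
\[
\D\chi_x=\kappa^n(\theta N)_n\int\chi_y\,\Lambda_{N-1}^N(x,dy).
\]
By \eqref{e:OO}, \eqref{e:cauchy} and \eqref{e:tel}, the right-hand side equals
\[
\sum_{\lambda\subset(n^N)}(-1)^{|\lambda|}P_\lambda(x)\,d_0(\hat\lambda)\,\Pi_0^{-1}\tP_{\hat\lambda},
\]
where the terms with $l(\lambda)=N$ vanish.
Now compare the coefficients of $P_\lambda(x)$.

(ii) By translation invariance and linearity, we may take $c=0$ and $f=\tP_\mu$.
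Since $\Pi_0\tP_\mu=\tP_{\mu+(1^n)}$, part (i) shows that both sides equal $d_1(\mu)d_0(\mu)\cdots d_{2-\nu}(\mu)\,\Pi_0^{1-\nu}\tP_\mu$.
This includes the case $\mu_n<\nu-1$, in which both sides vanish.
\end{proof}

\begin{prop}\label{p:S}
If $\alpha'>-1$ and $\nu=\alpha-\alpha'\in\Wal_N$, then, for $l(\lambda)\le N$,
\[
S_{\alpha,\alpha'}^NP_\lambda=\frac{[\theta(N+\alpha')]_\lambda}{[\theta(N+\alpha)]_\lambda}P_\lambda .
\]
\end{prop}
\begin{proof}
For arbitrary $\alpha,\alpha'>-1$, define
\[
F_{\alpha,\alpha'}^N(x)=\sum_{\lambda\subset(n^N)}(-1)^{|\lambda|}\frac{[\theta(N+\alpha')]_\lambda}{[\theta(N+\alpha)]_\lambda}P_\lambda(x)\tP_{\hat\lambda}\ \in\Pol_n ,
\]
so that $F^0_{\alpha,\alpha'}=1$.
By \eqref{e:cauchy}, the proposition is equivalent to the identity $\int\chi_y\,S_{\alpha,\alpha'}^N(x,dy)=F_{\alpha,\alpha'}^N(x)$ for all $n$.
This is clear for $\nu=0$, so let $\nu>0$.
We use induction on $N$ and write $\bar x=(x_1,\ldots,x_{N-1})$.

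The weights in \eqref{e:rec} add up to $\theta(N+\alpha)$.
Apply Lemma~\ref{l:dirichlet} conditionally on $z$, and then average over $z$ using the induction hypothesis (for $N=1$ there is nothing to average).
For $u_j>x_N$, this shows that $\int\chi_y\,S_{\alpha,\alpha'}^N(x,dy)$ equals
\begin{equation}\label{e:step}
\frac{\theta^n}{(\theta(N+\alpha))_n}\,\Pi_0^{-\alpha'}\Pi_{x_N}^{1-\nu}\,\D\Big(\Pi_0^{\alpha'+1}\Pi_{x_N}^\nu F_{\alpha,\alpha'+1}^{N-1}(\bar x)\Big).
\end{equation}
It remains to show that \eqref{e:step} equals $F_{\alpha,\alpha'}^N(x)$.

Conjugation by $\Pi_0^{\alpha'+1}\Pi_{x_N}^\nu$ turns $\mathsf D_j$ into $\mathsf D_j+(\alpha'+1)/u_j+\nu/(u_j-x_N)$.
Thus, for fixed $x$ and $u$, both \eqref{e:step} and $F_{\alpha,\alpha'}^N(x)$ are rational functions of $(\alpha',\nu)$, with denominators that do not vanish for $\alpha>-1$.
It is therefore enough to compare them at integers $\alpha'\ge0$ and $\nu\ge1$.

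For integers $\alpha\ge\alpha'\ge0$, Lemma~\ref{l:capelli}(i) gives
\[
\Pi_0^{-\alpha'}\D^{\alpha-\alpha'}\big(\Pi_0^\alpha\tP_\mu\big)=\Big(\prod_{r=\alpha'+1}^\alpha d_r(\mu)\Big)\tP_\mu .
\]
Together with \eqref{e:cauchy} and \eqref{e:tel}, this yields
\begin{equation}\label{e:int}
c_{\alpha,\alpha'}^NF_{\alpha,\alpha'}^N(x)=\Pi_0^{-\alpha'}\D^{\alpha-\alpha'}\big(\Pi_0^\alpha\chi_x\big),
\qquad c_{\alpha,\alpha'}^N=\prod_{r=\alpha'+1}^\alpha\kappa^n(\theta(N+r))_n ,
\end{equation}
also when $N=0$.
Note that $c_{\alpha,\alpha'}^N=\kappa^n(\theta(N+\alpha))_n\,c_{\alpha,\alpha'+1}^{N-1}$.
Substitute \eqref{e:int} for $F_{\alpha,\alpha'+1}^{N-1}(\bar x)$ in \eqref{e:step}, and use Lemma~\ref{l:capelli}(ii) with $c=x_N$.
We see that \eqref{e:step} equals
\[
\frac{\Pi_0^{-\alpha'}\Pi_{x_N}^{1-\nu}\,\D\big(\Pi_{x_N}^\nu\D^{\nu-1}(\Pi_0^\alpha\chi_{\bar x})\big)}{c_{\alpha,\alpha'}^N}
=\frac{\Pi_0^{-\alpha'}\D^\nu(\Pi_0^\alpha\chi_x)}{c_{\alpha,\alpha'}^N}
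=F_{\alpha,\alpha'}^N(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:jack}]
Apply Proposition~\ref{p:S} to the last factor of \eqref{e:kernel}, and \eqref{e:OO} to the others.
\end{proof}

\section{Intertwining for the Laguerre processes}\label{s:3}

From now on, $q=\theta(N+\alpha)$ and $q'=\theta(M+\alpha')$.
Objects attached to $(N,\alpha)$ are written without indices, as $A$, $T_t$, $m$, and those attached to $(M,\alpha')$ carry a prime.

\subsection{The Laguerre processes}

Let $E_0=\sum_i\partial_i$ and $E_1=\sum_ix_i\partial_i$, and write $A=B-E_1$.
The operator $B$ lowers degrees by one.
Let $\lambda_{(i)}$ be $\lambda$ with one box removed from row $i$.
By \cite[(2.13a), (2.13d)]{BaF}, there are coefficients $b_{\lambda,i}$ such that
\[
E_0\Phi_\lambda^N=\sum_ib_{\lambda,i}\Phi_{\lambda_{(i)}}^N,\qquad
B\Phi_\lambda^N=\sum_ib_{\lambda,i}\big(q+\lambda_i-1-\theta(i-1)\big)\Phi_{\lambda_{(i)}}^N .
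\]
Define $U$ on $\Pol_N$ by $U\Phi_\lambda^N=[q]_\lambda\Phi_\lambda^N$.
It is invertible, because $[q]_\lambda>0$.
Since $[q]_\lambda/[q]_{\lambda_{(i)}}=q+\lambda_i-1-\theta(i-1)$, we have
\begin{equation}\label{e:conj}
UBU^{-1}=E_0,\qquad UAU^{-1}=E_0-E_1 .
\end{equation}

The multivariate Laguerre polynomials are, up to normalisation, $L_\lambda=e^{-B}\Phi_\lambda^N$.
They form a basis of $\Pol_N$ and satisfy $AL_\lambda=-|\lambda|L_\lambda$.
By \eqref{e:conj}, $UL_\lambda(x)=[q]_\lambda\Phi_\lambda^N(x-\one_N)$, and therefore
\begin{equation}\label{e:zero}
L_\lambda(0)=(-1)^{|\lambda|}[q]_\lambda\ne0 .
\end{equation}
Let $\HH_d$ be the span of the $L_\lambda$ with $|\lambda|=d$.
An element of $\HH_d$ is determined by its homogeneous part of degree $d$.

We quote from \cite[Sections 2 and 4]{BaF} that the $L_\lambda$ are orthogonal in $L^2(m)$ and satisfy the Hille--Hardy formula: for $t>0$ and $\rho=e^{-t}$,
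\begin{equation}\label{e:HH}
\begin{aligned}
k_t(x,y)&:=\sum_\lambda\rho^{|\lambda|}\frac{L_\lambda(x)L_\lambda(y)}{\|L_\lambda\|^2}\\
&=(1-\rho)^{-Nq}\exp\Big(-\frac{\rho(|x|+|y|)}{1-\rho}\Big)\,{}_0F_1\Big(q;\frac{\rho x}{(1-\rho)^2},y\Big).
\end{aligned}
\end{equation}

We also use the following standard fact, which reduces by symmetrisation to the corresponding statement on $\R^N$ (see, for example, \cite{deJ}).
\begin{itemize}
\item[(D)] If a probability measure $\mu$ on $\W{N}$ integrates $e^{\varepsilon|x|}$ for some $\varepsilon>0$, then $\Pol_N$ is dense in $L^2(\mu)$, and no other probability measure on $\W{N}$ agrees with $\mu$ on $\Pol_N$.
\end{itemize}

\begin{lem}\label{l:semigroup}
The kernels $T_t(x,dy)=k_t(x,y)\,m(dy)$, $t>0$, define the unique Markov semigroup on $\W{N}$ that acts on $\Pol_N$ as $e^{tA}$.
The measure $m$ is its only invariant probability measure.
Moreover, for all $x$ and $t>0$, the series for $k_t(x,\cdot)$ converges in $L^2(m)$, and $T_t(x,\cdot)$ integrates $e^{|y|/4}$.
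\end{lem}
\begin{proof}
The right-hand side of \eqref{e:HH} is positive.
The series converges in $L^2(m)$ because $k_{2t}(x,x)<\infty$.
Hence $T_tL_\lambda=\rho^{|\lambda|}L_\lambda$, so $T_t$ is a Markov kernel acting on $\Pol_N$ as $e^{tA}$.
Since $e^{|y|/4}\in L^2(m)$, this function is integrable for $T_t(x,\cdot)$.
The semigroup property and the uniqueness now follow from (D).

The symmetry of $k_t$ makes $m$ invariant.
Finally, $\|k_t(x,\cdot)-1\|^2=k_{2t}(x,x)-1\to0$ as $t\to\infty$.
Thus $T_t(x,\cdot)\to m$ in total variation for every $x$, which excludes any other invariant probability measure.
\end{proof}

\subsection{The intertwining relation for $\Lam$}

For $M\le N$ and arbitrary $\alpha,\alpha'>-1$, define a linear map $V:\Pol_M\to\Pol_N$ by
\[
V\Phi_\lambda^M=\frac{[q']_\lambda}{[q]_\lambda}\Phi_\lambda^N .
\]

\begin{lem}\label{l:V}
We have $BV=VB'$, $AV=VA'$ and $VL'_\lambda=([q']_\lambda/[q]_\lambda)L_\lambda$.
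\end{lem}
\begin{proof}
By \eqref{e:OO}, $V=U^{-1}JU'$ with $J=\Lambda_{N-1}^N\cdots\Lambda_M^{M+1}$.
The roots of \eqref{e:roots} are translated together with $\xi$, so $E_0J=JE_0$.
Now \eqref{e:conj} gives $BV=VB'$.
The other two claims follow, since $V$ preserves homogeneous degrees.
\end{proof}

The passage from polynomials to kernels in the next proof is that of Ramanan and Shkolnikov \cite{RaS}, also used in \cite{Ass,KaS}.

\begin{prop}\label{p:exist}
Under \eqref{e:cond}, the kernel $\Lam$ links $(N,\alpha)$ to $(M,\alpha')$.
\end{prop}
\begin{proof}
Write $\Lambda=\Lam$.
By Theorem~\ref{t:jack}, $\Lambda=V$ on $\Pol_M$.
Hence, for $f\in\Pol_M$, Lemmas~\ref{l:semigroup} and~\ref{l:V} give
\[
T_t\Lambda f=e^{tA}Vf=Ve^{tA'}f=\Lambda T'_tf .
\]
Since $\Lambda$ is monotone, $(T_t\Lambda)(x,\cdot)$ integrates $e^{|y|/4}$.
By (D), it coincides with $(\Lambda T'_t)(x,\cdot)$.
\end{proof}

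\begin{remark}
The non-stationary Laguerre process, with generator $B$, is obtained from ours as $(1+t)X_{\log(1+t)}$.
Since $\Lam$ commutes with dilations, it intertwines the non-stationary processes as well.
\end{remark}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:wall}}\label{s:4}

We first show that every link acts on polynomials.

\begin{lem}\label{l:poly}
Let a Markov kernel $\Lambda$ link $(N,\alpha)$ to $(M,\alpha')$.
Then $m\Lambda=m'$, every $f\in\Pol_M$ is integrable for every $\Lambda(x,\cdot)$, and $\Lambda\HH'_d\subset\HH_d$ for all $d$.
The last inclusion holds pointwise on $\W{N}$.
\end{lem}
\begin{proof}
The measure $m\Lambda$ is invariant for $T'_t$, so it equals $m'$.
By Jensen's inequality, $\Lambda$ therefore maps $L^2(m')$ into $L^2(m)$.

Let $f_k(y)=|y|^k$ and $\rho=e^{-t}$ with $t>0$.
We have $T'_tf_1=\rho f_1+(1-\rho)Mq'\ge\rho f_1$, so $T'_tf_k\ge\rho^kf_k$ by Jensen's inequality.
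Consequently, for every $x$,
\[
\rho^k\Lambda f_k(x)\le\Lambda T'_tf_k(x)=T_t\Lambda f_k(x)<\infty,
\]
because $\Lambda f_k$ and $k_t(x,\cdot)$ both lie in $L^2(m)$.

Now let $f\in\HH'_d$ and $g=\Lambda f$.
For every $x$ and every $\rho\in(0,1)$,
\[
\rho^dg(x)=\Lambda T'_tf(x)=T_tg(x)=\sum_\lambda\rho^{|\lambda|}\frac{\langle g,L_\lambda\rangle}{\|L_\lambda\|^2}L_\lambda(x).
\]
Comparing the coefficients of $\rho^d$ gives $g\in\HH_d$.
\end{proof}

The Wallach set enters through the next lemma.
Its proof adapts Shanbhag's argument \cite{Sha} for Wishart distributions.

\begin{lem}\label{l:wallach}
Let $p,p'>M-1$.
Suppose that a probability measure $\mu$ on $\W{M}$ satisfies $\int\Phi_\lambda^M\,d\mu=[\theta p']_\lambda/[\theta p]_\lambda$ whenever $l(\lambda)\le M$.
Then $p-p'\in\Wal_M$.
\end{lem}
\begin{proof}
Since $y_M^k\le P_{(k)}(y)$, we have
\[
\int y_M^k\,d\mu\le\frac{(\theta M)_k\,(\theta p')_k}{(\theta)_k\,(\theta p)_k}.
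\]
The right-hand side grows at most polynomially in $k$, so $y_M\le1$ almost surely.

For $k\le M$, the polynomial $\Phi_{(1^k)}^M=e_k/\binom Mk$ satisfies
\[
\Phi_{(1^k)}^M(\one_M-y)=\sum_{j=0}^k(-1)^j\binom kj\Phi_{(1^j)}^M(y).
\]
The left-hand side is non-negative almost surely.
Integrating and using the Chu--Vandermonde identity, we obtain
\[
0\le\sum_{j=0}^k(-1)^j\binom kj\prod_{i=0}^{j-1}\frac{p'-i}{p-i}=\prod_{i=0}^{k-1}\frac{p-p'-i}{p-i},\qquad1\le k\le M .
\]
The denominators are positive.
The case $k=1$ excludes $p-p'<0$, and the case $k=j+2$ excludes $p-p'\in(j,j+1)$ for $0\le j\le M-2$.
\end{proof}

We now identify the contractive links.
The idea is that, in equilibrium, the expected loss $|X|-|Y|$ given $Y$ is a constant.
Contractivity then keeps $X$ close to $Y$ when $Y$ is large, and this determines the adjoint kernel.

\begin{prop}\label{p:unique}
Let a contractive Markov kernel $\Lambda$ link $(N,\alpha)$ to $(M,\alpha')$.
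Then $M\le N$, and $\Lambda=V$ on $\Pol_M$.
\end{prop}
\begin{proof}
Let $(X,Y)$ have the law $m(dx)\Lambda(x,dy)$, so that $Y\sim m'$.
The adjoint of $\Lambda:L^2(m')\to L^2(m)$ is given by $\Lambda^*f(Y)=\E[f(X)\mid Y]$.
By Lemma~\ref{l:poly}, $\Lambda^*\HH_d$ is orthogonal to $\HH'_e$ for $e\ne d$.
Since $\Pol_M$ is dense in $L^2(m')$, it follows that $\Lambda^*\HH_d\subset\HH'_d$.
In particular, $\Lambda^*$ maps polynomials to polynomials without raising degrees.
Note also that \eqref{e:contr} forces $\Lambda(0,\cdot)=\delta_0$.

By homogeneity of the density of $m$, the variable $|X|$ is gamma distributed with mean and variance $Nq$.
The space $\HH_1$ is spanned by $|x|-Nq$, and the analogous statements hold for $Y$.
Evaluating at $x=0$, we find
\[
\Lambda(|y|-Mq')=\frac{Mq'}{Nq}(|x|-Nq).
\]
Hence the covariance of $|X|$ and $|Y|$ is $Mq'$, which is the variance of $|Y|$.
It follows that $\Lambda^*(|x|-Nq)=|y|-Mq'$, that is,
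\begin{equation}\label{e:loss}
\E\big[\,|X|-|Y|\bigm|Y\big]=Nq-Mq' .
\end{equation}

For $1\le k\le\max(M,N)$, put $\xi_k=(X_k^\downarrow)^{1/2}$ and $\eta_k=(Y_k^\downarrow)^{1/2}$.
Summation by parts and \eqref{e:contr} give $\sum_k\eta_k(\xi_k-\eta_k)\ge0$.
Therefore, in the Euclidean norm,
\[
\|\xi-\eta\|^2=|X|-|Y|-2\sum_k\eta_k(\xi_k-\eta_k)\le|X|-|Y| .
\]
In particular, $\|\eta\|\le\|\xi\|$.
Let $l(\lambda)\le N$ and $|\lambda|=d\ge1$.
Since $P_\lambda(\xi_1^2,\xi_2^2,\ldots)$ is homogeneous of degree $2d$ in $\xi$, the mean value theorem gives
\[
|P_\lambda(X)-P_\lambda(Y)|\le C\,(|X|-|Y|)^{1/2}\,|X|^{d-1/2}.
\]
The conditional expectation $\E[\,|X|^{2d-1}\mid Y]$ is a polynomial in $Y$ of degree at most $2d-1$.
By the conditional Cauchy--Schwarz inequality and \eqref{e:loss}, we thus have
\[
|\Lambda^*P_\lambda(y)-P_\lambda(y)|\le C'(1+|y|)^{d-1/2}
\]
almost everywhere on $\W{M}$.
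So the polynomial $\Lambda^*P_\lambda-P_\lambda$ has degree less than $d$.

Consequently, the part of degree $d$ of $\Lambda^*L_\lambda\in\HH'_d$ is $P_\lambda(y)/P_\lambda(\one_N)$.
This means that $\Lambda^*L_\lambda$ is a multiple of $L'_\lambda$ if $l(\lambda)\le M$, and is zero otherwise.
Hence $\Lambda L'_\mu$ is orthogonal to all $L_\lambda$ with $\lambda\ne\mu$.
By Lemma~\ref{l:poly},
\[
\Lambda L'_\mu=c_\mu L_\mu\quad\text{if }l(\mu)\le N,\qquad\Lambda L'_\mu=0\quad\text{if }l(\mu)>N,
\]
for some constants $c_\mu$.
On the other hand, $\Lambda L'_\mu(0)=(-1)^{|\mu|}[q']_\mu\ne0$ by \eqref{e:zero}.
The second case is therefore impossible, so $M\le N$.
In the first case we get $c_\mu=[q']_\mu/[q]_\mu$, and Lemma~\ref{l:V} shows that $\Lambda=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Under \eqref{e:cond}, $\Lam$ has the stated properties by Propositions~\ref{p:feller} and~\ref{p:exist}.

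Conversely, let $\Lambda$ be a contractive link.
By Proposition~\ref{p:unique}, $M\le N$ and $\Lambda=V$ on $\Pol_M$.
Lemma~\ref{l:wallach}, applied to $\mu=\Lambda(\one_N,\cdot)$ with $p=N+\alpha$ and $p'=M+\alpha'$, gives \eqref{e:cond}.
By Theorem~\ref{t:jack}, $\Lambda(x,\cdot)$ and the compactly supported measure $\Lam(x,\cdot)$ agree on $\Pol_M$.
By (D), they coincide for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wall}]
By Lemma~\ref{l:poly}, $\Lambda$ acts on $\Pol_N$ without raising degrees, and $A\Lambda=\Lambda A'$.
Put $K=U\Lambda(U')^{-1}$.
Then $K1=1$, and by \eqref{e:conj} the operator $K$ commutes with the algebra automorphisms
\[
\tau_tf(x):=e^{t(E_0-E_1)}f(x)=f\big(\one_N+e^{-t}(x-\one_N)\big).
\]
We show that $K$ is the identity.

Let $I_c$ be the ideal of $\Pol_N$ generated by $\prod_i(x_i-c)$.
The ideal $I_0$ consists of the symmetric polynomials that vanish for $x_1=0$, so $\Lambda$ preserves it by hypothesis.
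It is also the span of the $P_\lambda$ with $l(\lambda)=N$, so $U$ and $(U')^{-1}$ preserve it.
Thus $KI_0\subset I_0$.
Since $\tau_tI_0=I_{1-e^t}$, we get $KI_c\subset I_c$ for every $c\le0$.

For distinct negative numbers $c_1,\ldots,c_n$, let $f_{\mathbf c}=\prod_{j=1}^n\prod_{i=1}^N(x_i-c_j)$.
Then $Kf_{\mathbf c}$ is divisible by each of the pairwise coprime polynomials $\prod_i(x_i-c_j)$, and it has degree at most $nN$.
Hence $Kf_{\mathbf c}=\varepsilon f_{\mathbf c}$ for a scalar $\varepsilon$.
Because $f_{\mathbf c}=e_N^n+(\text{terms of lower degree})$, this scalar is the coefficient of $(x_1\cdots x_N)^n$ in $K(e_N^n)$, and so does not depend on $\mathbf c$.
By \eqref{e:cauchy}, the $f_{\mathbf c}$ span the same space as the $P_\lambda$ with $\lambda\subset(n^N)$.
This space contains $1$, so $\varepsilon=1$.
As $n$ is arbitrary, $K$ is the identity.

We have proved that $\Lambda=V$ on $\Pol_N$.
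Lemma~\ref{l:wallach} and (D) finish the proof as for Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sonine}]
Write $q=\theta(N+\alpha)$ and $q'=\theta(N+\alpha')$.
If $\alpha-\alpha'\in\Wal_N$, take $\mu_x=S_{\alpha,\alpha'}^N(x,\cdot)$ and integrate the series term by term using Proposition~\ref{p:S}.

Conversely, suppose that a probability measure $\mu$ satisfies \eqref{e:sonine} with $x=\one_N$.
For $z\in[0,\infty)^N$, all terms of the series are non-negative, so we may again integrate term by term.
Comparing the coefficients of $C_\lambda(z)$ gives $\int\Phi_\lambda^N\,d\mu=[q']_\lambda/[q]_\lambda$.
Lemma~\ref{l:wallach} then yields $q-q'\in\theta\Wal_N$.
\end{proof}

\begin{remark}
For $M<N$, contractivity cannot be replaced by the requirement that $y$ have no more non-zero coordinates than $x$.
Indeed, $A|x|^k=k(k-1+Nq)|x|^{k-1}-k|x|^k$.
By (D), the deterministic kernel $x\mapsto|x|$ therefore links $(N,\alpha)$ to $(1,N(N+\alpha)-1)$.
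It sends the origin to the origin, yet $\nu=(1-N)(N+\alpha)<0$ for $N\ge2$.
\end{remark}

\end{document}
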